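# The Exact Price of Differential Privacy for Tests Beyond Binomial Data

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much power a hypothesis test must lose to satisfy differential privacy (DP) at a fixed privacy level. In smooth one-parameter models with light-tailed score, the smallest possible loss is asymptotically that of discarding $\kappa R_n^2/I$ observations. Here $I$ is the Fisher information, $R_n$ is the typical range of $n$ scores, and $\kappa$ is an explicit constant depending only on the privacy guarantee. The formula holds under pure DP and, unless the score is confined to a finite lattice, under every $f$-DP guarantee. In exponential families with light-tailed score, one explicit test is uniformly most powerful (UMP) up to an error of smaller order than this loss. Exact optimality is impossible: under pure DP, the Bernoulli family is the only one-parameter exponential family with UMP tests in large samples. We also show that optimal private tests need not depend only on the complete sufficient statistic, and that private $p$-values can cost strictly more than private tests. For normal data we obtain an optimal private $t$-test and the exact second-order minimax risk for the mean.

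## 1 Introduction

Differential privacy (Dwork et al., 2006) limits how much one record can influence the distribution of a released output. An analyst who must respect this limit wants to know which procedure is best, and how much more data it needs than its classical counterpart.

Awan and Slavković (2018) found the best test for a population proportion: add Tulap noise to the sample sum and compare it with a threshold. They proposed this as a first step toward a general theory of optimal private inference, and asked whether optimal private tests always depend only on complete sufficient statistics. We answer their question, and we develop such a theory for smooth one-parameter models when the privacy level is fixed and the sample size grows.

**Related work.** Awan and Vadhan (2023) extend the binomial result to $f$-DP through canonical noise distributions. For general simple hypotheses, Canonne et al. (2019) find the private sample complexity up to constant factors, using a noisy version of the clamped likelihood ratio of Huber (1965). Jacobsen et al. (2026) find optimal growth rates for private e-values.

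At a fixed privacy level, privacy is free to first order (Smith, 2011), so its whole cost lies in the next term. The closest work to ours is Chen, Pasupathy and Awan (2026). They construct Gaussian-DP tests with asymptotic relative efficiency one, from a mean estimator whose privacy error is minimax up to logarithmic factors. Cai, Wang and Zhang (2021) give estimation rates of similar precision. These results do not determine the optimal loss of power, and they do not distinguish among first-order efficient tests.

Exact constants are known for releasing counts (Ghosh et al., 2012), real queries (Geng and Viswanath, 2016), and means of bounded databases (Kulesza et al., 2024). Brenner and Nissim (2014) rule out universally optimal release mechanisms for sums and histograms.

Measuring second-order losses in observations is due to Hodges and Lehmann (1970). Bounding such losses by comparing a statistic directly with the log-likelihood ratio goes back to Bickel, Chibisov and van Zwet (1981).

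**Our contributions.** Our main result, Theorem 5.1, gives the smallest loss of power among all private tests, with its exact constant, and a test that attains it. Theorem 5.2 is a private Karlin–Rubin theorem: in an exponential family, one test is optimal to this order against every one-sided alternative. The optimal noise, introduced in Section 4, is a remapping of the Tulap distribution.

Theorems 3.1 and 3.2 show that exact sufficiency and exact UMP tests fail beyond the binomial setting, which is why the general theory is one of second order. Theorem 6.1 shows that every accurate private mechanism asymptotically adds noise to the score sum. It yields the exact cost of $p$-values in Corollary 6.2. In Section 7 we treat normal data and show that a logarithmic factor in the cost of privacy is unavoidable.

## 2 Background and notation

Databases $x,x'\in\mathscr X^n$ are *adjacent* if their Hamming distance $d_H(x,x')$ is one. A statistic has *sensitivity* $R$ if it changes by at most $R$ between adjacent databases.

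Fix a symmetric tradeoff function $f$ (Dong, Roth and Su, 2022), and put $g=1-f$. Then $g:[0,1]\to[0,1]$ is continuous, concave and nondecreasing, with $g(t)\ge t$. We exclude the trivial guarantees by assuming that $g(0)<1$ and that $g$ is not the identity. By concavity, $g(t)>t$ on $(0,1)$, and $g$ is strictly increasing where $g<1$.

**Definition 2.1.** Random variables $Z,Z'$ are *$f$-close* if $Ew(Z)\le g(Ew(Z'))$ and $Ew(Z')\le g(Ew(Z))$ for every measurable $w$ with values in $[0,1]$. A mechanism $M$ is *$f$-DP*, or *private*, if $M(x)$ and $M(x')$ are $f$-close for all adjacent $x,x'$.

Privacy is preserved by post-processing and by mixtures. Gaussian DP is a special case. So is $(\epsilon,\delta)$-DP, for which
$$g(t)=\min\{e^\epsilon t+\delta,\ 1-e^{-\epsilon}(1-t-\delta),\ 1\}.$$
*Pure DP* means $\delta=0$, and we write $b=e^{-\epsilon}$.

A test $\phi:\mathscr X^n\to[0,1]$ rejects with probability $\phi(x)$ and releases only its decision. Its power is $\beta_\phi(\theta)=E_\theta\phi$. Given a null value $\theta_0$ and a level $\alpha$, let $\beta^*_n(\theta)$ be the supremum of $\beta_\phi(\theta)$ over tests with $\beta_\phi(\theta_0)\le\alpha$. Let $\beta^f_n(\theta)$ be the same supremum over private tests.

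**Proposition 2.2** (Awan and Vadhan, 2023; moments from Awan and Ramasethu, 2024).

1. A test is private if and only if $\phi(x)\le g(\phi(x'))$ for all adjacent $x,x'$.
2. There is a symmetric random variable $N$, with continuous cdf $F$ and finite moments, such that $N$ and $N+t$ are $f$-close for $|t|\le1$, and $F(t+1)=g(F(t))$ whenever $F(t)>0$.

For $(\epsilon,\delta)$-DP we may take $N\sim\mathrm{Tulap}\big(0,b,\frac{2\delta b}{1-b+2\delta b}\big)$. For $\mu$-Gaussian DP we may take $N$ normal with variance $\mu^{-2}$.

Throughout, $\Phi$ is the standard normal cdf, and $U\sim\mathrm{Unif}(-1/2,1/2)$ is independent of everything else. We write $v_\pm=\max(\pm v,0)$.

## 3 Sufficiency and exact UMP tests

Awan and Slavković (2018) observed that averaging over permutations preserves privacy and power, so a private test need only use the empirical distribution. A further reduction to the complete sufficient statistic always loses something.

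**Theorem 3.1.** Let $\mathscr X\subset\mathbb R^d$ be finite. Let the $X_i$ be iid with $p_\theta(x)\propto p_0(x)e^{\theta\cdot x}$, where $p_0>0$ and $\theta$ ranges over an open set. Put $S=\sum_i X_i$. The following are equivalent:

1. $S$ determines the empirical distribution.
2. Every private test has the same power function as some private test that depends only on $S$.

If they fail, there is a testing problem with a finitely supported prior in which no Bayes-optimal private test is a function of $S$.

The conditions hold for binomial and multinomial data. They fail for $\mathscr X=\{0,1,2\}$ and every $n\ge2$.

From now on, an *exponential family* means $p_\theta(x)\propto p_0(x)e^{\theta x}$ on $\mathbb R$, with open natural parameter space.

**Theorem 3.2.** Consider testing $\theta\le\theta_0$ against $\theta>\theta_0$ at level $\alpha\in(0,1)$ in an exponential family, under pure DP. If the support has more than two points, then no UMP private test exists for any sufficiently large $n$. If there is no atom at the upper end of the support, then none exists for any $n$.

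*Proof sketch.* For Theorem 3.1, we build a private test whose conditional expectation given $S$ is not private. For Theorem 3.2, distant alternatives force a UMP test to count only the records at the top of the support, and that test is inefficient against nearby alternatives. Full proofs of these and all later results are in Section 9. ∎

## 4 The remapped Tulap distribution

If $N$ is added to an integer, the result reveals $N\bmod 1$. The part of the noise that can be predicted from this residue may therefore be removed at no privacy cost. This is a remapping in the sense of Ghosh et al. (2012).

**Definition 4.1.** Set
$$Y=N-E[N\mid N\bmod1],\qquad \kappa=EY^2,\qquad G(v)=P(v+Y>0).$$

Under pure DP, $N$ is a discrete Laplace variable plus an independent uniform variable. Hence $Y$ is discrete Laplace, and
$$\kappa=\frac{2b}{(1-b)^2}.$$

**Lemma 4.2.** Let $T$ be a real statistic of sensitivity $R$. For all $c$ and $\zeta$, the test that rejects when $T+R(Y+\zeta U)>c$ is private.

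*Proof.* One fixed function maps $N+k$ to $Y+k$ for every integer $k$. So $Y$ and $Y+1$ are $f$-close. Since $G$ is nondecreasing, $G(v+t)\le G(v+1)\le g(G(v))$ for $t\le1$. Apply Proposition 2.2 and average over $U$. ∎

Only the decision is private here. The noisy statistic itself generally is not, because $Y$ may be discrete while $T$ is continuous.

Near the boundary of a classical rejection region, a wrong decision costs an amount proportional to the distance from the boundary. This motivates the loss
$$\lambda(v,t)=v_+(1-t)+v_-t.$$
Put $V(u,u')=\sum_{k\in\mathbb Z}\lambda(u+k,G(u'+k))$ and $V(u)=V(u,u)$.

**Lemma 4.3.**

1. If $\phi_k\in[0,1]$ and $\phi_{k+1}\le g(\phi_k)$ for all $k\in\mathbb Z$, then $\sum_k\lambda(u+k,\phi_k)\ge V(u)$.
2. $\int_0^1V(u)\,du=\kappa/2$. Under pure DP, $V\equiv\kappa/2$.
3. $V(u,u')\le V(u)+C|u-u'|$ for $|u-u'|\le1$, with $C$ independent of $u,u'$.

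*Proof sketch.* As in the binomial problem, the best sequence increases as fast as privacy allows, so it is a shift of $F$. It is then a rule based on observing $k+N$, and the best such rule thresholds $u+k+Y$. ∎

## 5 Second-order UMP tests

Let $X_1,\dots,X_n$ be iid with positive density $p_\theta$ with respect to some measure. Let $s=\partial_\theta\log p_\theta|_{\theta_0}$ be the score, and assume $I=E_{\theta_0}s^2>0$. Let $q$ be the quantile function of $s(X_1)$ under $\theta_0$, and set
$$r(t)=q(1-1/t)-q(1/t),\qquad R_n=r(n).$$
We assume the following for the rest of the paper.

- **(A1)** On a neighborhood of $\theta_0$, $\log p_\theta(x)$ is twice continuously differentiable in $\theta$, and $|s(x)|+|\partial_\theta^2\log p_\theta(x)|\le H(x)$, where $E_\theta H^5$ is bounded on that neighborhood.
- **(A2)** $r(2t)/r(t)\to1$ as $t\to\infty$.

Condition (A2) is what we mean by a light-tailed score. It holds for every bounded score, and for the normal, gamma, Poisson and negative binomial families. We call the score *diffuse* if it is unbounded or is not supported on an arithmetic progression.

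For $h>0$, put
$$\eta=\frac h{\sqrt{nI}},\qquad \ell=\frac1\eta\log\frac{p_{\theta_0+\eta}}{p_{\theta_0}},\qquad z=\Phi^{-1}(1-\alpha),\qquad \Delta_n=\frac{h\,\Phi'(z-h)}{2n}\cdot\frac{R_n^2}{I}.$$
The first factor of $\Delta_n$ is the derivative in $n$, at fixed $\eta$, of the first-order power $\Phi(\eta\sqrt{nI}-z)$. It is the value of one observation. Thus losing $\kappa\Delta_n$ in power corresponds to discarding $\kappa R_n^2/I$ observations.

**Algorithm 1.** Input: data, a level $\alpha$, and $\zeta\in(0,1]$.

1. Define $\psi$ in one of two ways.
   - *Score version:* clamp $s$ to $[q(1/n),\,q(1-1/n)]$.
   - *Likelihood version:* clamp $\ell$ to $[q(1/n)-n^{-1/4},\,q(1-1/n)+n^{-1/4}]$.
2. Let $R'$ be the length of the clamping interval, and let $T=\sum_i\psi(X_i)$.
3. Reject if $T+R'(Y+\zeta U)$ exceeds its null $(1-\alpha)$-quantile.

Whenever $R'>0$, this test is private by Lemma 4.2 and has size exactly $\alpha$.

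**Theorem 5.1.** The following hold uniformly for $(\alpha,h)$ in compact subsets of $(0,1)\times(0,\infty)$.

1. If the score is diffuse, or the guarantee is pure DP, then
$$\beta_n^*(\theta_0+\eta)-\beta_n^f(\theta_0+\eta)=(\kappa+o(1))\,\Delta_n.$$
2. In all cases, there is a sequence $\zeta_n\to0$ for which the likelihood version of Algorithm 1 has power $\beta^f_n(\theta_0+\eta)-o(\Delta_n)$. If the score is diffuse, every sequence $\zeta_n\to0$ works.

*Proof sketch.* Replace a record with a nearly minimal score by one with a nearly maximal score. This shifts $\sum_i\ell(X_i)$ by about $R_n$. Both databases have nearly the distribution of an ordinary sample, even conditionally on lying near the classical critical value.

Consequently, the average rejection probability of any private test obeys the constraint of Lemma 4.3 along steps of length $R_n$. This gives the lower bound. For the upper bound, clamping changes the statistic by only $o(R_n)$, so the loss is that of the noise $Y$. ∎

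The score version does not depend on the alternative, which leads to uniform optimality.

**Theorem 5.2.** If the family is exponential or the score is unbounded, then part 2 of Theorem 5.1 also holds for the score version $\phi_n^\circ$. In an exponential family, $\phi_n^\circ$ has level $\alpha$ for $H_0:\theta\le\theta_0$, and
$$\sup_{\theta>\theta_0}\big\{\beta_n^f(\theta)-\beta_{\phi_n^\circ}(\theta)\big\}=o(R_n^2/n).$$

So the clamped sum is sufficient to second order for one-sided private testing, although exact sufficiency fails. The table gives the price in standard models. Under pure DP with $\epsilon=1$, we have $\kappa\approx1.84$.

| Model | Asymptotic price in observations |
|---|---|
| Bernoulli$(p)$, pure DP | $\kappa/(p(1-p))$ |
| Cauchy location | $8\kappa$ |
| Logistic location | $12\kappa$ |
| Normal mean | $8\kappa\log n$ |
| Poisson with mean $\mu$ | $(\kappa/\mu)(\log n/\log\log n)^2$ |
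| Exponential scale | $\kappa\log^2n$ |

## 6 Optimal p-values

For binomial data, a single private $p$-value yields the optimal test at every level. We now show that this fails in general. Call the score *gapless* if it is unbounded or its support is an interval. A gapless score is diffuse.

**Theorem 6.1.** Suppose the score is gapless, and let $M_n$ be any real-valued private mechanisms. If $\big(M_n-\sum_i s(X_i)\big)/R_n$ converges in law under $\theta_0$ to $Z$ along a subsequence, then $Z$ and $Z+t$ are $f$-close for all $|t|\le1$.

Thus the limiting error of any private mechanism must itself be a valid additive noise. Define
$$\bar\kappa=\min\{EZ^2:\ Z\text{ and }Z+t\text{ are }f\text{-close for all }|t|\le1\}.$$
Since $f$-closeness passes to weak limits, the minimum is attained by some $Z^*$, necessarily with mean zero. Under pure DP, Geng and Viswanath (2016) show that it is attained by a staircase distribution, with
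$$\bar\kappa=\frac{(b(1+b)/2)^{2/3}+b}{(1-b)^2}.$$

**Corollary 6.2.** Suppose the score is gapless. Fix $h>0$ and a compact interval $J\subset(0,1)$ of positive length. Every sequence of valid private $p$-values $p_n$ satisfies
$$\liminf_n\ \sup_{\alpha\in J}\ \frac{\beta_n^*(\theta_0+\eta)-P_{\theta_0+\eta}(p_n\le\alpha)}{\Delta_n}\ \ge\ \bar\kappa.$$
The bound is attained by the $p$-value of $T+R'(Z^*+U/n)$, with $T$ from the likelihood version of Algorithm 1. Under the conditions of Theorem 5.2, the score version also attains it.

Under pure DP, $\bar\kappa>\kappa$ because $(1+b)/2>\sqrt b$, and $\bar\kappa/\kappa\to\infty$ as $\epsilon\to\infty$. In these models, a $p$-value therefore costs strictly more than a decision at a prespecified level.

## 7 Application to normal data

Our first application has a nuisance parameter, on which no bound is assumed.

**Corollary 7.1.** Let the $X_i$ be iid normal with mean $\theta$ and unknown variance $\sigma^2$, and consider $H_0:\theta=0$. There are scale-invariant private tests, of size exactly $\alpha$ for every $\sigma$, whose power at $\theta/\sigma=h/\sqrt n$ is
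$$\Phi(h-z)-(4\kappa+o(1))\,h\,\Phi'(z-h)\frac{\log n}{n}$$
for every $h>0$. No private level-$\alpha$ tests achieve a smaller constant, even if $\sigma$ is known.

Student's test has power $\Phi(h-z)-O(1/n)$ (Hodges and Lehmann, 1970). Making it private therefore costs $(8\kappa+o(1))\log n$ observations.

**Corollary 7.2.** Let the $X_i$ be iid normal with mean $\theta$ and variance one. For every fixed $B>0$,
$$\inf_{\hat\theta\text{ private}}\ \sup_{|\theta|\le B}E_\theta(\hat\theta-\theta)^2=\frac1n+(8\bar\kappa+o(1))\frac{\log n}{n^2}.$$

## 8 Discussion and future directions

The binomial problem governs private testing in all the models above. Its two symbols are replaced by the lowest and highest scores likely to occur in a sample, and the model enters the price only through $R_n^2/I$.

Privacy and size hold exactly for our tests, but optimality is asymptotic with $f$ fixed. For unbounded scores the convergence may be slow. We have not treated heavy-tailed scores, two-sided alternatives, or general nuisance parameters. Theorem 3.2 is proved only for pure DP, and we do not give a fast algorithm for the statistic in Corollary 7.1.

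## References

- Awan, J. and Ramasethu, A. (2024). Optimizing noise for $f$-differential privacy via anti-concentration and stochastic dominance. arXiv:2308.08343.
- Awan, J. and Slavković, A. (2018). Differentially private uniformly most powerful tests for binomial data. arXiv:1805.09236.
- Awan, J. and Vadhan, S. (2023). Canonical noise distributions and private hypothesis tests. *Ann. Statist.* 51.
- Bickel, P., Chibisov, D. and van Zwet, W. (1981). On efficiency of first and second order. *Int. Statist. Rev.* 49.
- Brenner, H. and Nissim, K. (2014). Impossibility of differentially private universally optimal mechanisms. *SIAM J. Comput.* 43.
- Cai, T., Wang, Y. and Zhang, L. (2021). The cost of privacy. *Ann. Statist.* 49.
- Canonne, C., Kamath, G., McMillan, A., Smith, A. and Ullman, J. (2019). The structure of optimal private tests for simple hypotheses. *STOC*.
- Chen, Y.-W., Pasupathy, R. and Awan, J. (2026). Near-optimal private tests for simple and MLR hypotheses. arXiv:2601.21959.
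- Dong, J., Roth, A. and Su, W. (2022). Gaussian differential privacy. *J. R. Stat. Soc. B* 84.
- Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. *TCC*.
- Geng, Q. and Viswanath, P. (2016). The optimal noise-adding mechanism in differential privacy. *IEEE Trans. Inf. Theory* 62.
- Ghosh, A., Roughgarden, T. and Sundararajan, M. (2012). Universally utility-maximizing privacy mechanisms. *SIAM J. Comput.* 41.
- Gill, R. and Levit, B. (1995). Applications of the van Trees inequality. *Bernoulli* 1.
- Hodges, J. and Lehmann, E. (1970). Deficiency. *Ann. Math. Statist.* 41.
- Huber, P. (1965). A robust version of the probability ratio test. *Ann. Math. Statist.* 36.
- Jacobsen, B., Gonzalez, T., Brown, G., Fawaz, K. and Ramdas, A. (2026). Optimal rates for differentially private hypothesis testing with e-values. arXiv:2605.28952.
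- Kasiviswanathan, S., Nissim, K., Raskhodnikova, S. and Smith, A. (2013). Analyzing graphs with node differential privacy. *TCC*.
- Kulesza, A., Suresh, A. T. and Wang, Y. (2024). Mean estimation in the add-remove model of differential privacy. arXiv:2312.06658.
- Petrov, V. (1995). *Limit Theorems of Probability Theory*. Oxford.
- Smith, A. (2011). Privacy-preserving statistical estimation with optimal convergence rates. *STOC*.
- Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. *Ann. Math. Statist.* 36.

## 9 Detailed proofs

### 9.1 Exact results

**Proof of Theorem 3.1.** Averaging over permutations shows that 1 implies 2.

Suppose 1 fails. Order $\mathbb R^d$ lexicographically and let $o=\min\mathscr X$. Let $\sigma$ be the smallest value of $S$ attained by two different multisets. Write them as $(w,u)$ and $(w,v)$, where $u$ and $v$ have no value in common. They have the same length $k$, and $k\ge2$ because their sums agree. We may assume that $v$ does not contain $o$.

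Some entry of $u$ exceeds $o$. Replace it by $o$ to obtain a database $y$ adjacent to $(w,u)$. Since $S(y)<\sigma$, the only databases with sum $S(y)$ are the permutations of $y$. Let $j(x)$ be the Hamming distance from $x$ to this set. Then $j\ge1$ on $\{S=\sigma\}$, and $j(w,v)=k\ge2$.

Choose $a>0$ with $g(a)<1$. The test $\phi(x)=g^{\circ j(x)}(a)$ is private. By completeness, the only function of $S$ with the same power function is $E[\phi\mid S]$. This equals $a$ at $y$. At $(w,u)$ it exceeds $g(a)$, because $g(g(a))>g(a)$. So it is not private, and 2 fails.

The power functions of private tests $\phi'$ depending only on $S$ form a compact convex set in a finite-dimensional function space. This set omits $\beta_\phi$. Separation gives finitely many $c_i,\theta_i$ such that $\sum c_i\beta_\phi(\theta_i)>\sum c_i\beta_{\phi'}(\theta_i)$ for all such $\phi'$. Taking $\phi'\equiv0$ and $\phi'\equiv1$ shows that both signs occur among the $c_i$. Use prior weights proportional to $|c_i|$, with alternative $\{\theta_i:c_i>0\}$. ∎

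**Proof of Theorem 3.2.** Here $g$ is an increasing bijection of $[0,1]$, and $0<F<1$. Let $\bar x\le\infty$ be the upper end of the support, and let $\theta_+$ be that of the parameter space.

If $P_{\theta_0}(X\ge t)>0$, then $P_\theta(X\ge t)\to1$ as $\theta\uparrow\theta_+$. When $\theta_+=\infty$, this follows by dominated convergence after dividing the densities by $e^{\theta t}$. When $\theta_+<\infty$, the normalizing constant diverges while its part over $\{x<t\}$ stays bounded.

For such $t$, let $N_t=\#\{i:X_i\ge t\}$ and $\psi_t=F(N_t-m_t)$, with $m_t$ chosen to give size $\alpha$. This test is private and monotone. Its power tends to $F(n-m_t)$ as $\theta\uparrow\theta_+$. Suppose $\phi$ is UMP.

If $\bar x$ is not an atom, then $F(-m_t)\to\alpha$ as $t\uparrow\bar x$. Hence
$$\sup_x\phi(x)\ge\sup_\theta\beta_\phi(\theta)\ge g^{\circ n}(\alpha)>\alpha.$$
Any two databases are within distance $n$, so privacy forces $\phi\ge\alpha$ everywhere. The level constraint then gives $\phi=\alpha$ almost everywhere, contradicting the bound on its power.

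If $\bar x$ is an atom, then $\phi(\bar x,\dots,\bar x)\ge F(n-m_{\bar x})$. Privacy gives $\phi\ge\psi_{\bar x}$ everywhere, so the two tests agree almost everywhere. By Le Cam's third lemma, their power at $\theta_0+h/\sqrt{nI}$ tends to $\Phi(\varrho h-z)$, where $\varrho$ is the null correlation of $1\{X=\bar x\}$ with $X$. With more than two support points, $\varrho<1$. Clamping $X$ to a wide fixed interval gives a larger correlation. Adding a multiple of $N$ to that clamped sum gives a private test with larger limiting power, a contradiction for large $n$. ∎

**Proof of Lemma 4.3.** *Part 1.* We may take $u\in[0,1)$. We may also assume $0<\phi_0<1$: otherwise replace $\phi_k$ by $(1-t)\phi_k+tF(k)$ and let $t\downarrow0$. Choose $m$ with $F(m)=\phi_0$.

Induction gives $\phi_k\le F(m+k)$ for $k\ge0$. For $k<0$ we have $\phi_k\ge F(m+k)$. Indeed, a strict inequality the other way would propagate to $k=0$, since $g$ is strictly increasing where $g<1$. So the loss is at least that of the sequence $F(m+k)=Ew(k+N)$, where $w=1_{[-m,\infty)}$.

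Write $N=J+\xi$, with $J$ an integer and $\xi=N\bmod1$. For any measurable $w$ with values in $[0,1]$, the substitution $j=k+J$ gives
$$\sum_k\lambda\big(u+k,Ew(k+N)\big)=\sum_jE\,\lambda\big(u+j-J,\ w(j+\xi)\big).$$
Since $\lambda(v,t)=v_+-tv$, each term is minimized by $w(j+\xi)=1\{u+j-E[J\mid\xi]>0\}$. For this rule $w(k+N)=1\{u+k+Y>0\}$, so its loss is $V(u)$.

*Part 2.* We have $\int_0^1V=E\int_{\mathbb R}\lambda(v,1\{v+Y>0\})\,dv=EY^2/2$. If $Y$ is integer-valued, direct summation gives $V(u)=E[Y(Y+1)/2-uY]=\kappa/2$ for $u\in(0,1]$.

*Part 3.* The function $\lambda(\cdot,t)$ has slope $1-t$ on the positive axis and $-t$ on the negative axis. Since $E|Y|<\infty$, summing gives $|V(u,u')-V(u')|\le C|u-u'|$. By part 1, $V(u')\le V(u',u)\le V(u)+C|u-u'|$. ∎

### 9.2 Preliminaries for the asymptotic results

To prove uniformity on compact sets, it suffices to work along sequences on which $(\alpha,h)$ converges in $(0,1)\times(0,\infty)$. We do so, and we pass to subsequences freely.

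Write $P=P_{\theta_0}$ and $Q=P_{\theta_0+\eta}$, using the same letters for the laws of the sample. Put
$$R=R_n,\qquad L=\sum_i\ell(X_i),\qquad \Lambda=\frac{L-E_PL}{\sqrt{nI}}.$$
The likelihood ratio of the sample is $e^{\eta L}$.

By (A2) and monotonicity, $r(Kn)/r(n)\to1$ for each $K>0$, and $r(n/w)\le Cw^{-1/4}r(n)$ for $0<w\le1$ and large $n$. In particular, $R=O(n^{1/4})$ and $\eta R\to0$. Also, $R$ is bounded away from zero.

By (A1), $|\ell-s|\le\eta H$ and $|\ell|\le2H$. The function $(e^{\eta\ell}-1-\eta\ell)/\eta^2$ tends to $s^2/2$. It is bounded by $2H^2(1+e^{\eta\ell})$, which is uniformly $P$-integrable by (A1). Since $E_Pe^{\eta\ell}=1$, we get $E_P\ell=-\eta I/2+o(\eta)$ and $E_Ps=0$. Moreover, $\Lambda$ is asymptotically standard normal under $P$.

Call a sequence of thresholds $c$ *central* if $(c-E_PL)/\sqrt{nI}\to z$. For such $c$, define
$$v=\frac{L-c}R,\qquad\rho=\frac{R\,\Phi'(z)}{\sqrt{nI}},\qquad\nu_n=\rho^{-1}P(v\in\cdot).$$
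Then $\eta c\to hz-h^2/2$, and therefore
$$e^{\eta c}\eta R\rho\sim2\Delta_n.\tag{1}$$

We use the Kolmogorov–Rogozin inequality (Petrov, 1995). It states that if a law gives mass at most $1-\gamma$ to every closed interval of length $l$, then its $k$-fold convolution gives mass at most $C/\sqrt{k\gamma}$ to every such interval. Under both $P$ and $Q$, $\ell(X_1)$ converges in law to the nondegenerate null law of the score. So, under either measure and conditionally on any fixed set of at most $2n/3$ records,
$$\Pr(v\in[a,a+t])\le C\rho(1+t)\quad\text{for all }a\in\mathbb R,\ t\ge0.\tag{2}$$

Define the *regret* of a test by
$$\mathrm{Reg}_c(\phi)=\int(1\{L>c\}-\phi)\,(dQ-e^{\eta c}dP)=e^{\eta c}E_P\big[\,|e^{\eta Rv}-1|\,|\phi-1\{v>0\}|\,\big].$$
If $E_P\phi\le E_P\phi'$, then
$$E_Q\phi'-E_Q\phi\ \ge\ \mathrm{Reg}_c(\phi)-\mathrm{Reg}_c(\phi').\tag{3}$$

Finally, using the randomized probability transform, attach to each record a uniform *rank* $\omega_i$. Under $P$, the pairs $(X_i,\omega_i)$ are iid and $s(X_i)=q(\omega_i)$. For $w,w'<1/2$, monotonicity of $q$ gives
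$$|q(w)-q(w')|+|q(1-w)-q(1-w')|=|r(1/w)-r(1/w')|.\tag{4}$$

### 9.3 The lower bound

In this subsection, probabilities are under $P$. Fix $m\ge1$. A *window* is an interval $A\subset(0,1)$ of length $m/n$. Let $X^A$ be the sample with its first record redrawn conditionally on $\omega_1\in A$. Superscripts denote statistics evaluated at $X^A$. For two windows $A,B$, the samples $X^A$ and $X^B$ share all other records.

**Lemma 9.1.** Let $\Psi$ be a symmetric function of the sample with $|\Psi|\le1$.

1. $|E\Psi(X^A)-E\Psi(X)|\le m^{-1/2}$.
2. If $\Psi$ vanishes when $|v|>K$, the same difference is at most $C_K\rho\,m^{-1/2}$.
3. For $A=(0,m/n)$ and $B=(1-m/n,1)$, we have $(L^B-L^A)/R\to1$ in probability.
4. If the score is gapless, then for each $|t|\le1$ there are windows with $(L^B-L^A)/R\to t$ in probability.

*Proof.* Let $N_A$ count the ranks in $A$. It has mean $m$ and variance at most $m$. Symmetry gives $E\Psi(X^A)=E[\Psi(X)N_A/m]$, which proves 1.

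For 2, split $N_A-m$ into the centered counts from the two halves of the sample. Each has mean absolute value at most $\sqrt m$. Conditionally on its half, the event $|v|\le K$ has probability at most $C_K\rho$, by (2).

For 3 and 4, conditionally on any window we have $E(\eta H)^5\le Cn\eta^5\to0$. So we may replace $\ell$ by $s$. By (4) and (A2), the score in the lowest window is $q(1/n)+o_P(R)$, and the score in the highest is $q(1-1/n)+o_P(R)$. This proves 3.

For 4, we claim that $q$ oscillates by $o(R)$, uniformly over windows inside $[1/(2n),1-1/(2n)]$. If the support is a compact interval, this holds because $q$ is uniformly continuous.

Otherwise $R\to\infty$. On a window with left end $w\le w_0$, the oscillation is at most $r(1/w)-r(1/((2m+1)w))$, by (4). For small $w_0$, this is an arbitrarily small multiple of $r(1/w)\le r(2n)$. The upper tail is treated in the same way. On the remaining windows the oscillation is $O(1)$. This proves the claim.

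For $0<t<1$, take $A$ to be the lowest window and $B$ to be a window in which $q$ crosses $q(1/n)+tR$. Negative $t$ follows by exchanging the windows. ∎

**Lemma 9.2.** Let $c$ be central, and let $\phi_n$ be private tests. Every subsequence has a further subsequence on which $\nu_n$ converges vaguely to a measure $\nu$ with the following properties.

1. $\nu$ is invariant under integer shifts, and $\nu([0,1))=1$.
2. If the score is diffuse, $\nu$ is Lebesgue measure.
3. $\liminf\mathrm{Reg}_c(\phi_n)/(2\Delta_n)\ge\int_{[0,1)}V\,d\nu$.

*Proof.* Averaging over permutations preserves privacy and regret, so assume $\phi_n$ is symmetric. Put $\tilde\nu_n=\rho^{-1}E[\phi_n;\,v\in\cdot]\le\nu_n$. By (2), along a subsequence $\nu_n\to\nu$ and $\tilde\nu_n\to\gamma\nu$ vaguely, for a function $\gamma$ with values in $[0,1]$.

Take the windows of Lemma 9.1(3), and let $\chi\ge0$ be Lipschitz with compact support. Conditioning on both versions of the first record and using (2), we get
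$$E|\chi(v^B-1)-\chi(v^A)|\le C\rho\,E\min(1,|v^B-v^A-1|)=o(\rho).$$
Apply Lemma 9.1(2), and let first $n$ and then $m$ tend to infinity. This gives $\int\chi(v-1)\,d\nu=\int\chi\,d\nu$, so $\nu$ is shift invariant.

If $a_0+a_1t\ge g(t)$ on $[0,1]$, privacy gives $\phi_n(X^B)\le a_0+a_1\phi_n(X^A)$. Multiplying by $\chi(v^A)$ and passing to the limit in the same way yields
$$\int\chi(v)\gamma(v+1)\,d\nu\le\int\chi(v)(a_0+a_1\gamma(v))\,d\nu.$$
Since $g$ is the infimum of countably many affine majorants, $\gamma(v+1)\le g(\gamma(v))$ for $\nu$-almost every $v$.

On compact sets, $|e^{\eta Rv}-1|\sim\eta R|v|$ uniformly. Using (1), continuous cutoffs, and Lemma 4.3(1), we obtain
$$\liminf\frac{\mathrm{Reg}_c(\phi_n)}{2\Delta_n}\ge\int\lambda(v,\gamma(v))\,d\nu=\int_{[0,1)}\sum_k\lambda(u+k,\gamma(u+k))\,\nu(du)\ge\int_{[0,1)}V\,d\nu.$$

It remains to identify $\nu$. We use the Fourier argument for local limit theorems (Stone, 1965). Let $\chi(v)=O(v^{-2})$ be continuous, with Fourier transform $\hat\chi$ supported in $[-\tau,\tau]$. Inversion gives
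$$\int\chi\,d\nu_n=\frac1{2\pi\Phi'(z)}\int\hat\chi\Big(\frac{yR}{\sqrt{nI}}\Big)\,Ee^{iy(L-c)/\sqrt{nI}}\,dy.$$
The integrand tends to $\hat\chi(0)e^{-iyz-y^2/2}$. Dominated convergence applies if, for some $c_1>0$ and all large $n$,
$$|Ee^{iu\ell}|\le e^{-c_1u^2}\quad\text{for }|u|\le\tau/R.$$
Since $\ell\to s$ in $L^2$, this bound holds on a fixed neighborhood of zero. That covers small $\tau$ in all cases, and every $\tau$ if $R\to\infty$. If $s$ is nonlattice, it again holds for every $\tau$, because $|Ee^{ius}|<1$ for $u\ne0$ and the characteristic functions converge locally uniformly. In these cases $\int\chi\,d\nu=\int\chi(v)\,dv$, the tails being controlled by (2).

Take $\chi(v)=(1-\cos\tau v)/(\pi\tau v^2)$ with $\tau$ small. Poisson summation gives $\sum_k\chi(u+k)=1$, so $\nu([0,1))=1$. In the diffuse case, apply the result also to $\chi(v)e^{2\pi ijv}$ for integers $j\ne0$. All these Fourier coefficients of $\nu$ on $[0,1)$ vanish, so $\nu$ is Lebesgue measure. ∎

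### 9.4 The upper bound

Say that a statistic $T$ *tracks* $L$ if there are constants $c_0=c_0(n)$ and variables $D_1,D_2\ge0$, with $D_j$ depending only on the $j$th half of the sample, such that the following hold under both $P$ and $Q$:

- $ED_j^2\to0$.
- $|T-c_0-L|\le R(D_1+D_2)$ outside an event of probability $o(R^2/n)$.

**Lemma 9.3.** The likelihood statistic of Algorithm 1 tracks $L$. The score statistic also does if the family is exponential or the score is unbounded.

*Proof.* Let $d(x)$ be the distance from $s(x)$ to $[q(1/n),q(1-1/n)]$. For $k=1,2$, equation (4) and dominated convergence give
$$nE_Pd^k\le2\int_0^1(r(n/w)-r(n))^k\,dw=o(R^k).$$
Where $\eta H\le1$, the likelihood ratio of one record is at most $e^2$. Also, $d\le H$ for large $n$. Therefore
$$nE_Qd^k\le e^2nE_Pd^k+Cn\eta^{5-k}=o(R^k).\tag{5}$$
Hence $E(\sum_id(X_i))^2=o(R^2)$ under both measures.

For the likelihood version, $|\psi-\ell|\le d+\eta H\,1\{\eta H>n^{-1/4}\}$. By (A1), the first two moments of the last term are $o(1/n)$ under both measures. Take $c_0=0$, and let $RD_j$ be the sum of this bound over half $j$.

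For the score version, we must also control the half-sample sums of $\ell-s-E_P(\ell-s)$. In an exponential family they vanish. In general, their variances are at most $n\eta^2EH^2=O(1)$. Their means are zero under $P$. Under $Q$ they are at most $n\eta\int H\,|dQ-dP|=O(n\eta^2)$ in absolute value, because $|dQ-dP|\le2\eta H(dP+dQ)$ for one record. So their second moments are $O(1)$, which is $o(R^2)$ when the score is unbounded. ∎

**Lemma 9.4.** Let $T$ track $L$. Let $Z_n$ be independent of the data, with $Z_n\to Z$ in $L^2$. Suppose the test $\phi_n$ that rejects when $T-c_0+RZ_n>c$ has size $\alpha$. Then $c$ is central, and along any subsequence with $\nu_n\to\nu$,
$$\limsup\frac{\mathrm{Reg}_c(\phi_n)}{2\Delta_n}\le\int\big[v_+P(v+Z\le0)+v_-P(v+Z\ge0)\big]\,\nu(dv).$$
If $\nu$ is Lebesgue measure, the right side is $EZ^2/2$.

*Proof.* The threshold is central because $T-c_0+RZ_n=L+o_P(\sqrt n)$.

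Let $\mathcal E$ be the event that the decision differs from $1\{v>0\}$. The regret is the integral of $\Pr(\mathcal E\mid X)$ against
$$|dQ-e^{\eta c}dP|\le\min(1,\eta R|v|)\,(dQ+e^{\eta c}dP).$$
The exceptional event in the definition of tracking therefore contributes $o(\Delta_n)$.

Off that event, $\mathcal E$ implies $|v|\le3M$ for some $M\in\{D_1,D_2,|Z_n|\}$. Each such $M$ is independent of half the sample. So, for $K\ge3$, (2) gives under both measures
$$E\big[|v|;\,K<|v|\le3M\big]\le C\rho\,E[M^2;\,M>K/3].\tag{6}$$
By uniform integrability, the region $|v|>K$ contributes an arbitrarily small multiple of $\Delta_n$ when $K$ is large. For fixed $K$ and $t>0$, (2) also shows that $\{|v|\le K,\ D_1+D_2>t\}$ has probability $o(\rho)$, so it contributes $o(\Delta_n)$.

By (1), the remaining contribution, divided by $2\Delta_n$, is at most
$$\int_{[-K,K]}\big[v_+P(v+Z\le2t)+v_-P(v+Z\ge-2t)\big]\,\nu_n(dv)+o(1).$$
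The integrand is upper semicontinuous. Let $n\to\infty$, then $t\downarrow0$, then $K\to\infty$. ∎

**Proof of Theorem 5.1.** Let $\phi_n$ be private level-$\alpha$ tests with power $\beta_n^f-o(\Delta_n)$. Let $\phi_n^*$ be the Neyman–Pearson test. Its threshold $c^*$ is central, and $\mathrm{Reg}_{c^*}(\phi_n^*)=0$. Let $\phi_n^\circ$ be the test of Algorithm 1, with threshold $c$ as in Lemma 9.4. Inequality (3) gives
$$\beta_n^*-E_Q\phi_n\ge\mathrm{Reg}_{c^*}(\phi_n),\tag{7}$$
$$\beta_n^*-E_Q\phi_n^\circ\le\mathrm{Reg}_c(\phi_n^\circ),\tag{8}$$
$$E_Q\phi_n-E_Q\phi_n^\circ\le\mathrm{Reg}_c(\phi_n^\circ)-\mathrm{Reg}_c(\phi_n).\tag{9}$$

Suppose the score is diffuse and $\zeta_n\to0$. By Lemmas 9.2 and 4.3(2), the right side of (7) is at least $(\kappa-o(1))\Delta_n$. Apply Lemmas 9.3 and 9.4 with $Z_n=(R'/R)(Y+\zeta_nU)\to Y$. The right side of (8) is then at most $(\kappa+o(1))\Delta_n$. This proves both parts.

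For a general score, fix $\zeta\in(0,1]$. Then $Z=Y+\zeta U$ has a continuous law, so Lemmas 9.4 and 4.3(3) give
$$\limsup\frac{\mathrm{Reg}_c(\phi_n^\circ)}{2\Delta_n}\le\int_{[0,1)}EV(u,u+\zeta U)\,\nu(du)\le\int_{[0,1)}V\,d\nu+C\zeta.$$
Apply Lemma 9.2 at the same threshold, and hence with the same $\nu$. By (9),
$$\limsup\,(\beta_n^f-E_Q\phi_n^\circ)/\Delta_n\le2C\zeta,$$
uniformly on compact sets of $(\alpha,h)$. A diagonal choice of $\zeta_n\to0$ over an exhausting sequence of compact sets proves part 2.

Under pure DP, $\int_{[0,1)}V\,d\nu=\kappa/2$ for every limit $\nu$. Thus (7) and (8), with $\zeta\downarrow0$, prove part 1. ∎

**Proof of Theorem 5.2.** The preceding proof used only that $T$ tracks $L$ and that $R'/R\to1$. So the first claim follows from Lemma 9.3.

In an exponential family, $\phi_n^\circ$ is nondecreasing in each record, and the family is stochastically increasing. The power is therefore nondecreasing in $\theta$, which gives the level. It remains to treat alternatives along which $h\to0$ or $h\to\infty$.

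First suppose in addition that $h\le\log n$. Put $S=\sum_is(X_i)$. The likelihood ratio is $\mathcal L(S)$, where
$$\mathcal L(t)=\exp\{\eta t-(1/2+o(1))h^2\}.$$
The test rejects when $T+RZ_n>c'$, where $c'=O(\sqrt n)$ does not depend on $h$. Let $\mathcal E$ be the event that its decision differs from $1\{S>c'\}$. As in (8), its loss relative to $\beta_n^*$ is at most $E_P[|\mathcal L(S)-\mathcal L(c')|;\mathcal E]$.

The quantity $E_P[|S-c'|;\mathcal E]$ does not depend on $h$. It is $O(R^2/\sqrt n)$ by (2) and (6), applied with $h=1$. So the region $S\le c'+\sqrt n$ contributes at most
$$\eta\,\mathcal L(c'+\sqrt n)\,O(R^2/\sqrt n)=O\big(he^{Ch-h^2/3}R^2/n\big)=o(R^2/n).$$
The other region contributes at most $Q\big(\sum_id(X_i)+R|Z_n|\ge\sqrt n\big)$. Bound (5) still holds, since $n\eta^3\to0$. Markov's inequality and the uniform integrability of $Z_n^2$ show that this probability is $o(R^2/n)$.

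At $h=\log n$, we have $1-\beta_n^*\le e^{Ch-h^2/3}=o(1/n)$. So the power of $\phi_n^\circ$ there is $1-o(R^2/n)$. Monotonicity covers all larger $h$. ∎

### 9.5 Mechanisms and p-values

**Proof of Theorem 6.1.** We prove a weighted version. Let $\chi:\mathbb R\to[0,1]$ be Lipschitz and not identically zero. Suppose $(M_n-L)/R$ converges in law to $Z$ under the probability measure proportional to $\chi(\Lambda)\,dP$. We show that $Z$ and $Z+t$ are $f$-close for $|t|\le1$. The same argument with $\chi=1$, and $s$ in place of $\ell$, gives the theorem.

Symmetrize $M_n$ by permuting its input at random. Take the windows of Lemma 9.1(4), a Lipschitz function $w$ with values in $[0,1]$, and an affine majorant $a_0+a_1(\cdot)$ of $g$. Applying privacy conditionally on the two databases, we get
$$\begin{aligned}
E\Big[\chi(\Lambda^B)\,w\Big(\tfrac{M_n(X^B)-L^B}R\Big)\Big]
&=E\Big[\chi(\Lambda^A)\,w\Big(\tfrac{M_n(X^B)-L^A}R-t\Big)\Big]+o(1)\\
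&\le E\Big[\chi(\Lambda^A)\Big\{a_0+a_1w\Big(\tfrac{M_n(X^A)-L^A}R-t\Big)\Big\}\Big]+o(1).
\end{aligned}$$
Use Lemma 9.1(1) on both sides, and let $n\to\infty$ and then $m\to\infty$. Minimizing over majorants gives $Ew(Z)\le g(Ew(Z-t))$.

This extends to measurable $w$ by approximation in $L^1$ of the sum of the two laws. The reverse inequality follows by using $-t$ and translating $w$. ∎

Consequently, if $(M_n-L)/R$ converges under the weighted measure to a limit $Z$ in $[-\infty,\infty]$, then $EZ^2\ge\bar\kappa$. This is trivial when $Z$ can be infinite.

**Proof of Corollary 6.2.** The proposed statistic is private by the definition of $Z^*$. Lemma 9.4 and (8) bound its loss by $(\bar\kappa+o(1))\Delta_n$, uniformly on $J$.

For the lower bound, suppose that along a subsequence the loss is at most $\kappa'\Delta_n$ for all $\alpha\in J$. Choose $y_1<y_2$ such that $1-\Phi$ maps $[y_1,y_2]$ into the interior of $J$. For $c=E_PL+y\sqrt{nI}$ with $y\in[y_1,y_2]$, the level $\alpha(c)=P(L>c)$ lies in $J$ for large $n$. The test $1\{L>c\}$ is most powerful at that level.

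Let $M_n=\sup\{c:\alpha(c)\ge p_n\}$, clamped to this range of thresholds. It is private by post-processing. The decision $1\{p_n\le\alpha(c)\}$ differs from $1\{L>c\}$ whenever $c$ is interior to the range and strictly between $L$ and $M_n$. So (1) and (7) give, for fixed $K$ and uniformly in $y\in(y_1,y_2)$,
$$E_P\big[|L-c|;\ c\text{ strictly between }L\text{ and }M_n,\ |L-c|\le KR\big]\le(\kappa'+o(1))\frac{R^2\Phi'(y)}{2\sqrt{nI}}.$$
Integrate over $c$. For every Lipschitz $\chi$ with values in $[0,1]$ and compact support in $(y_1,y_2)$, this yields
$$E_P\big[\chi(\Lambda)\min\{(M_n-L)^2/R^2,\ K^2\}\big]\le\kappa'(\Phi(y_2)-\Phi(y_1))+o(1).$$
Pass to a limit under the weighted measure and let $K\to\infty$. We obtain $\bar\kappa\int\chi\,d\Phi\le\kappa'(\Phi(y_2)-\Phi(y_1))$. Letting $\chi$ increase to $1_{(y_1,y_2)}$ gives $\kappa'\ge\bar\kappa$. ∎

### 9.6 Normal data

Put $a=\sqrt{2\log n}$. For unit variance, $I=1$ and $R\sim2a$.

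**Proof of Corollary 7.1.** The bound on all private tests is Theorem 5.1 with $\sigma$ known. To attain it, we use a Lipschitz extension, as Kasiviswanathan et al. (2013) do for graph statistics.

For $x\ne0$, put $y=\sqrt n\,x/\|x\|_2$ and $\tau(x)=\sum_iy_i$. Define
$$\mathcal G=\{x\ne0:\ \max_i|y_i|\le a+1,\ |\tau(x)|\le n^{2/3}\},\qquad R'=2a+3.$$
Let $x,x'\in\mathcal G$ differ in $k$ records, and let $n$ be large. If $k>n^{2/3}$, then $|\tau(x)-\tau(x')|\le2k$.

Otherwise, on the common records $y_i'=ty_i$ for one $t>0$. The sums of squares of $y$ and $y'$ over these records both lie in $[n-k(a+1)^2,n]$. Hence $|t-1|\le2k(a+1)^2/n$, and
$$|\tau(x)-\tau(x')|\le2k(a+1)+|t-1|\big(n^{2/3}+k(a+1)\big)\le R'k.$$
It follows that
$$T(x)=\inf_{x'\in\mathcal G}\{\tau(x')+R'd_H(x,x')\}$$
has sensitivity $R'$ and agrees with $\tau$ on $\mathcal G$. It is scale invariant, and it is measurable because it is semialgebraic. Comparing $T+R'(Y+U/n)$ with its null quantile gives a private test of size $\alpha$ for every $\sigma$.

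By Lemma 9.4 and (8), it suffices to show that $T$ tracks $L=\sum_iX_i-n\eta/2$ when $\sigma=1$. Put
$$X_i'=X_i1\{|X_i|\le a\},\qquad S'=\sum_iX_i',\qquad W=\sum_i(X_i'^2-1).$$
Let $S_j'$ and $W_j$ be the corresponding sums over half $j$. Under $P$ and $Q$, the summands have means $O(n^{-1/2})$ and bounded moments of every order. So all these sums, divided by $\sqrt n$, have bounded moments of every order.

Outside an event of probability $o(1/n)$, we therefore have $|S'|,|W|\le n^{0.6}$. There $X'\in\mathcal G$ and $|\tau(X')-S'|\le|S'W|/n$. Consequently,
$$\Big|T(X)-\sum_iX_i\Big|\le\sum_i(R'+|X_i|)1\{|X_i|>a\}+\frac1n\sum_{j=1}^2(S_j'^2+W_j^2).$$
Normal tail bounds give $nE[(R'+|X_1|)^k;|X_1|>a]=O(a^{k-1})$ for $k=1,2$, under both measures. Each half's share of the right side thus has second moment $O(a)=o(R^2)$. ∎

**Proof of Corollary 7.2.** For the upper bound, clamp the data to $[-B-a,B+a]$, average, and add $2(B+a)Z^*/n$. Clamping does not increase the variance, and the bias is $o(1/n)$ uniformly in $|\theta|\le B$. The noise has mean zero and variance $(8\bar\kappa+o(1))\log n/n^2$.

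For the lower bound, use the prior density $B^{-1}\cos^2(\pi\theta/(2B))$ on $[-B,B]$, which has finite Fisher information $I_0$. Let $\tilde\theta$ be the posterior mean, and let $\|\cdot\|$ be the $L^2$ norm under the joint law. The van Trees inequality (Gill and Levit, 1995) gives
$$\|\tilde\theta-\theta\|^2\ge\frac1{n+I_0}\ge\frac1n-\frac{I_0}{n^2}.$$
Every estimator satisfies $\|\hat\theta-\theta\|^2=\|\tilde\theta-\theta\|^2+\|\hat\theta-\tilde\theta\|^2$. Applied to the sample mean $\bar X$, this gives $\|\bar X-\tilde\theta\|\le\sqrt{I_0}/n$.

Now let $\hat\theta$ be private. Theorem 6.1 at each $\theta$, with $M_n=n(\hat\theta-\theta)$, gives $\liminf n^2E_\theta(\hat\theta-\bar X)^2/R^2\ge\bar\kappa$. By Fatou's lemma, $\|\hat\theta-\bar X\|^2\ge(\bar\kappa-o(1))R^2/n^2$. Since $R\to\infty$, the same bound holds for $\|\hat\theta-\tilde\theta\|^2$. The maximum risk is at least the Bayes risk, and $R^2\sim8\log n$, which completes the proof. ∎
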